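\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand\pd{\bar{\delta}^\pm}

\title{A short proof of the semidegree bound\\ for antidirected paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grzesik and Skrzypczyk proved that, for $k\ge 4$, minimum pseudo-semidegree above $\frac12(k-1+\sqrt{k-3})$ forces each antidirected path of length $k$ in an oriented graph. By a longer argument, Gao and Lo lowered this bound to the optimal value $\frac12k$ conjectured by Stein. We give a short self-contained proof of the optimal bound, and thus of both theorems.
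\end{abstract}

\section{Introduction}

Dirac \cite{dirac} found long paths in graphs of large minimum degree by applying the pigeonhole principle to the neighbours of the ends of a longest path. In this paper we show that little more is needed to find long alternating paths in oriented graphs.

An \emph{oriented graph} $G$ is a finite directed graph without loops and with at most one edge between any two vertices. We write $u\to v$ if $G$ has an edge directed from $u$ to $v$. The \emph{minimum semidegree} $\delta^\pm(G)$ is the smallest of all in-degrees and out-degrees in $G$. The \emph{minimum pseudo-semidegree} $\pd(G)$ is the smallest positive one, or $0$ if $G$ has no edges, so $\pd(G)\ge\delta^\pm(G)$. A vertex is a \emph{source} of a subgraph if no edge of that subgraph enters it, and a \emph{sink} if no edge of that subgraph leaves it. An \emph{antidirected path}, or \emph{antipath}, is an oriented path consisting of sources and sinks. Its \emph{length} is its number of edges.

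Jackson \cite{jackson} proved the following statement for directed paths, and Stein proposed it for all orientations.

\begin{conjecture}[Stein \cite{stein}]\label{con:stein}
If $k\ge1$ and $G$ is an oriented graph with $\delta^\pm(G)>\frac12k$, then all orientations of the path of length $k$ appear in $G$.
\end{conjecture}

For antipaths, Klimo\v{s}ov\'a and Stein \cite{ks} showed that minimum pseudo-semidegree about $\frac34k$ suffices. Chen, Hou and Zhou \cite{chz} reduced the coefficient to $\frac23$, and Skokan and Tyomkyn~\cite{st} to $\frac58$. The coefficient $\frac12$ was reached in the following theorem.

\begin{theorem}[Grzesik, Skrzypczyk \cite{gs}]\label{thm:gs}
If $k\ge4$ and $G$ is an oriented graph with $\pd(G)>\frac12(k-1+\sqrt{k-3})$, then $G$ contains each antipath of length $k$.
\end{theorem}

Gao and Lo recently removed the error term. They found an antipath on $2\pd(G)$ vertices, which amounts to the next statement.

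\begin{theorem}[Gao, Lo \cite{gl}]\label{thm:main}
If $k\ge1$ and $G$ is an oriented graph with $\pd(G)>\frac12k$, then $G$ contains each antipath of length $k$.
\end{theorem}

For even $k$ this is sharp, as shown by $K_{k/2,k/2}$ with all edges directed from one side to the other. Theorem~\ref{thm:main} contains Theorem~\ref{thm:gs}, because $\sqrt{k-3}\ge1$ for $k\ge4$.

The proof in \cite{gs} starts from two lemmas of \cite{ks}, one on the parity of a longest antipath and one on antidirected cycles. It uses rotations to obtain a longest antipath with many choices of the first vertex, and then analyses the edges from these vertices to blocks of four consecutive vertices. The proof in \cite{gl} uses the same two lemmas, ten further structural properties, and an involved construction of a longest antipath with several choices at both ends.

We prove Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:gs}, without quoting any earlier result. There are two simplifications. First, one odd cycle gives both the parity of a longest antipath and two choices $p,q$ for its first vertex, and antidirected cycles are never needed. Second, two choices at one end are enough, provided that we count the edges leaving not only $p$ and~$q$, but also every vertex that both of them turn into an end by a rotation. The pigeonhole principle then gives three edges from which a longer antipath is assembled.

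Several ingredients come from earlier work. The crossing pairs of edges in Lemma~\ref{lem:two} are the variants of Dirac's argument used in \cite{ks}, and the case $r=1$ there is essentially the parity lemma of that paper. The idea of varying the first vertex is from \cite{gs}, where the conclusion of Lemma~\ref{lem:two} is obtained by a longer route to the same odd cycle. The antipath~\eqref{eq:gs} below is also from \cite{gs}. Rotations are due to P\'osa \cite{posa}. Some of the rotated ends that we use, and some special cases of our final rerouting, appear in \cite[Lemma~2.3]{gl}.

Theorem~\ref{thm:gs} was applied in \cite{gs} to the conjecture of Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e \cite{ahlrt} that more than $(k-1)|V(G)|$ edges force every antidirected tree with $k$ edges. That conjecture has since been proved, see \cite{fred,rs}. It does not yield the theorems above, whose hypotheses allow far fewer edges.

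\section{Auxiliary lemma}

The following lemma provides the two choices of the first vertex.

\begin{lemma}\label{lem:two}
Let $G$ be an oriented graph in which a longest antipath has $n<2\pd(G)$ vertices. Then $n$ is even, and there are two longest antipaths that differ only in their first vertex.
\end{lemma}

\begin{proof}
Put $\delta=\pd(G)$ and let $P=v_1\ldots v_n$ be a longest antipath. For an end $v$ of $P$, let $N(v)$ be the set of its out-neighbours if $v$ is a source of $P$, and of its in-neighbours otherwise. Then $|N(v)|\ge\delta$, and $N(v)\subseteq V(P)$ since $P$ cannot be extended.

Take $r\in\{1,2\}$ of the same parity as $n$. The sets $\{i: v_{i+r}\in N(v_1)\}$ and $\{i: v_i\in N(v_n)\}$ lie in $\{0,\ldots,n-1\}$ and $2\delta>n$, so they have a common element $i$. This gives a cycle
\[
C=v_1\ldots v_i\,v_nv_{n-1}\ldots v_{i+r}\,v_1
\]
of odd length $n-r+1$, in which every vertex other than $v_i$ and $v_{i+r}$ is a source or a sink. An oriented cycle has equally many sources and sinks, so by parity exactly one vertex $c$ of $C$ is neither.

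The vertex $c$ has at least $\delta$ in-neighbours and at least $\delta$ out-neighbours. They are all distinct, as $G$ is oriented, so at least $2\delta-(n-r)\ge r+1$ of them lie outside $C$. Each such neighbour $u$ starts an antipath on $n-r+2$ vertices: go from $u$ to $c$ and then around $C$, beginning with the edge entering $c$ if $u\to c$, and with the edge leaving $c$ if $c\to u$. Hence $r=2$. There are therefore at least three choices of $u$, and two of them go around $C$ in the same direction.
\end{proof}

\section{Main proof}

\begin{proof}[Proof of Theorems~\ref{thm:gs} and~\ref{thm:main}]
Put $\delta=\pd(G)$. Under either hypothesis $2\delta\ge k+1$. An antipath on $2\delta$ vertices has a source at one end and a sink at the other, so it contains each antipath of length $k$. Suppose therefore that a longest antipath has $n<2\delta$ vertices.

By Lemma~\ref{lem:two}, after reversing all edges of $G$ if necessary, we have $n=2s+2$, an antipath
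\[
Q=b_0a_1b_1\ldots a_sb_s
\]
with sources $a_i$ and sinks $b_i$, and two in-neighbours $p,q$ of $b_0$ outside $Q$. Thus $\delta\ge s+2$, and no antipath has two more vertices than $Q$. We regard $p$ and $q$ as preceding all vertices of $Q$, and define
\[
T=\{p,q\}\cup\{a_i : p\to b_i \text{ and } q\to b_i\}.
\]
Every vertex of $T$ has positive out-degree, and hence out-degree at least $s+2$.

\begin{claim}\label{cla:T}
All out-neighbours of vertices in $T$ lie on $Q$, and $|T|\ge4$.
\end{claim}

\begin{proof}
Suppose that $x\in T$ has an out-neighbour $u\notin V(Q)$. By the symmetry between $p$ and~$q$, assume that $x\ne q$ and $u\ne p$. Then $u\,p\,b_0\ldots b_s$ (if $x=p$) or $u\,a_ib_{i-1}\ldots b_0\,p\,b_i\ldots b_s$ (if $x=a_i$) is an antipath on $n+1$ vertices, a contradiction.

If $p\to a_j$ and $q\to a_j$, then there is no edge $p\to b_j$, since the antipath
\begin{equation}\label{eq:gs}
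b_{j-1}\ldots b_0\,q\,a_j\,p\,b_j\ldots b_s
\end{equation}
would be too long. Likewise there is no edge $q\to b_j$. So $\{p,q\}$ sends at most two edges to $\{a_j,b_j\}$ if $a_j\notin T$, and at most three if $a_j\in T$. Adding the two edges to $b_0$, we get $2(s+2)\le 2+2s+(|T|-2)$, that is, $|T|\ge4$.
\end{proof}

Say that $z\in T$ \emph{jumps over} $a_j$ if either $z$ precedes $a_j$ and $z\to b_j$, or $z$ comes after $a_j$ and $z\to b_{j-1}$. In particular, no vertex jumps over itself.

\begin{claim}\label{cla:triple}
For some $j$ there are distinct $x,y,z\in T\setminus\{a_j\}$ such that $x\to a_j$, $y\to a_j$ and $z$ jumps over $a_j$.
\end{claim}

\begin{proof}
Let $A_j$ be the set of in-neighbours of $a_j$ in $T$, and let $B_j$ be the set of vertices of $T$ that jump over $a_j$. By Claim~\ref{cla:T}, the sum $\sum_{j=1}^s(|A_j|+|B_j|)$ counts every edge starting in $T$, except for the edges $p\to b_0$, $q\to b_0$ and the two edges of $Q$ at each $a_i\in T$. The sum is therefore at least $s|T|+2$, and some $j$ satisfies
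\[
|A_j|+|B_j|>|T|\ge4.
\]
Moreover $B_j\ne T$, because $p,q\in B_j$ implies $a_j\in T\setminus B_j$. Hence $|A_j|\ge2$, $|B_j|\ge1$, and one of the two sets has at least three elements. So we can choose distinct $x,y\in A_j$ and $z\in B_j$.
\end{proof}

We now use these three edges to build a path on $V(Q)\cup\{p,q\}$, see Figure~\ref{fig}. Each of its edges will be directed from $\{p,q\}\cup\{a_i:i\ne j\}$ to $\{a_j,b_0,\ldots,b_s\}$, so it will be an antipath.

Delete from $Q$ the vertex $a_j$, and the edge $a_ib_i$ for each $a_i\in\{x,y,z\}$. If $p$ or $q$ is among $x,y,z$, take it as a one-vertex path. This gives five disjoint paths, which we call \emph{pieces} and read in the order of $Q$. Their last vertices are $x,y,z,b_{j-1},b_s$. One piece starts at $b_j$, and we call the first vertices of the other four \emph{roots}. By the definition of $T$, each root is $p$, $q$, or a common out-neighbour $b_i$ of $p$ and $q$.

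Put back $a_j$ and add the three edges from Claim~\ref{cla:triple}. This turns the pieces into three disjoint paths: one between two roots, and two starting at the other two roots. Indeed:
\begin{itemize}
\item If $z$ precedes $a_j$, then the edge $z\to b_j$ appends the piece starting at $b_j$ to an earlier piece. We get four paths starting at the roots, and $x\,a_j\,y$ joins the last vertices of two of them.
\item If $z$ comes after $a_j$, then the piece ending at $b_s$ starts after $z$, and hence at a root. The other four pieces are joined in pairs at their last vertices by $x\,a_j\,y$ and by $z\to b_{j-1}$. The ends of the two resulting paths are $b_j$ and the three remaining roots.
\end{itemize}
Every root outside $\{p,q\}$ receives edges from both $p$ and $q$. Using these edges where needed, extend the path between two roots so that its ends are $p$ and $q$, and extend the other two paths so that one starts at $p$ and the other at $q$. The union of the three is an antipath on $V(Q)\cup\{p,q\}$. It has $n+1$ vertices, a contradiction.
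\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.88cm,y=0.9cm,>=stealth,
  vert/.style={circle,fill=black,minimum size=2mm,inner sep=0},
  rt/.style={circle,draw,thick,fill=white,minimum size=2.4mm,inner sep=0}]
\node[rt,label=left:{$b_0$}] (r0) at (0,0) {};
\node[vert,label=below:{$x$}] (x) at (2,0) {};
\node[rt] (r1) at (3,0) {};
\node[vert,label=above:{$z$}] (z) at (5,0) {};
\node[rt] (r2) at (6,0) {};
\node[vert,label=below:{$b_{j-1}$}] (bl) at (8,0) {};
\node[vert,label=below:{$a_j$}] (a) at (9,0) {};
\node[vert,label=below:{$b_j$}] (br) at (10,0) {};
\node[vert,label=above:{$y$}] (y) at (12,0) {};
\node[rt] (r3) at (13,0) {};
\node[vert,label=right:{$b_s$}] (bs) at (15,0) {};
\node[vert,label=below:{$p$}] (p) at (3,-1.8) {};
\node[vert,label=below:{$q$}] (q) at (8,-1.8) {};
\draw[line width=2pt] (r0)--(x) (r1)--(z) (r2)--(bl) (br)--(y) (r3)--(bs);
\draw[->,thick] (x) to[bend left=40] (a);
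\draw[->,thick] (y) to[bend right=50] (a);
\draw[->,thick] (z) to[bend left=45] (br);
\draw[->,thick] (p)--(r0);
\draw[->,thick] (p)--(r2);
\draw[->,thick] (q)--(r1);
\draw[->,thick] (q)--(r3);
\end{tikzpicture}
\caption{The longer antipath when $x,z,a_j,y$ lie on $Q$ in this order. Thick lines are the pieces and white vertices are the roots.}\label{fig}
\end{figure}

\section{Concluding remarks}

The absence of pairs of opposite edges was used only in Lemma~\ref{lem:two}, to give $2\delta$ distinct neighbours to the vertex $c$. The rest of the proof works in every loopless digraph $D$. It shows that if two longest antipaths of $D$ have an even number $n$ of vertices and differ only in their first vertex, then $n\ge2\pd(D)$. Complete digraphs show that a single longest antipath is not enough for this conclusion.

\begin{thebibliography}{99}

\bibitem{ahlrt}
L.~Addario-Berry, F.~Havet, C.~Linhares Sales, B.~Reed, and S.~Thomass\'e.
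\newblock Oriented trees in digraphs.
\newblock {\em Discrete Mathematics}, 313:967--974, 2013.

\bibitem{chz}
B.~Chen, X.~Hou, and X.~Zhou.
\newblock Long antipaths and anticycles in oriented graphs.
\newblock {\em Discrete Mathematics}, 348:114412, 2025.

\bibitem{dirac}
G.~A. Dirac.
\newblock Some theorems on abstract graphs.
\newblock {\em Proceedings of the London Mathematical Society}, 2:69--81, 1952.

\bibitem{fred}
B.~Frederickson.
\newblock Erd\H{o}s--S\'os via random cyclic orderings.
\newblock {\em arXiv:2609.21159}, 2026.

\bibitem{gl}
Y.~Gao and A.~Lo.
\newblock Long antipaths in oriented graphs.
\newblock {\em arXiv:2607.24738}, 2026.

\bibitem{gs}
A.~Grzesik and M.~Skrzypczyk.
\newblock Antidirected paths in oriented graphs.
\newblock {\em arXiv:2506.11866}, 2025.

\bibitem{jackson}
B.~Jackson.
\newblock Long paths and cycles in oriented graphs.
\newblock {\em Journal of Graph Theory}, 5:145--157, 1981.

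\bibitem{ks}
T.~Klimo\v{s}ov\'a and M.~Stein.
\newblock Antipaths in oriented graphs.
\newblock {\em Discrete Mathematics}, 346:113515, 2023.

\bibitem{posa}
L.~P\'osa.
\newblock Hamiltonian circuits in random graphs.
\newblock {\em Discrete Mathematics}, 14:359--364, 1976.

\bibitem{rs}
O.~Riordan and A.~Scott.
\newblock A short proof of the Erd\H{o}s--S\'os Conjecture.
\newblock {\em arXiv:2609.15893}, 2026.

\bibitem{st}
J.~Skokan and M.~Tyomkyn.
\newblock Alternating paths in oriented graphs with large semidegree.
\newblock {\em Electronic Journal of Combinatorics}, 32(4):P4.31, 2025.

\bibitem{stein}
M.~Stein.
\newblock Tree containment and degree conditions.
\newblock In {\em Discrete Mathematics and Applications}, Springer Optimization and Its Applications 165, pages 459--486, 2020.

\end{thebibliography}

\end{document}
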